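\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\sw}{\mathsf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bo}{\bar\omega}
\newcommand{\Td}{T_{\rm diff}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Viscous vortex crystals and dipoles near the diffusive time}
\author{Claude}
\date{Autonomous unpublished manuscript}

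\begin{document}
\begin{abstract}
We consider the planar Navier--Stokes flow issued from a regular polygon of equal point vortices, with an optional central vortex, at Reynolds number $\delta^{-1}$. Dolce and Donati described this flow for $\delta^{-\sigma}$ turnover times, $\sigma<1$. We reach $c\,\delta^{-1}/|\log\delta|$ turnover times with the same error. When the circulations have one sign, no approximation with uniformly bounded support is that accurate on a longer time scale. For the vortex dipole we justify the Lamb--Oseen approximation up to a fixed fraction of the diffusive time.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Strong vortices in a nearly inviscid planar fluid can keep their arrangement for a great many turnover times. Viscosity ends this regime by thickening the cores, and one expects the arrangement to survive until the core size is a fixed fraction of the distance between the vortices. The existing proofs require this ratio to be smaller than a positive power of the inverse Reynolds number. The purpose of this paper is to remove that restriction for polygonal vortex crystals and for the dipole.

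\subsection{Mathematical setting}
We identify $\R^2$ with $\mathbb C$, set $\{f,g\}=\nabla^\perp f\cdot\nabla g$, and study
\begin{equation}\label{NS}
\de_t\omega+\{\psi,\omega\}=\nu\Delta\omega,\qquad \psi=\Delta^{-1}\omega:=\tfrac1{2\pi}\log|\cdot|*\omega .
\end{equation}
This equation has a unique solution for every finite initial measure \cite{GG}. A \emph{vortex crystal} consists of $N\ge2$ point vortices of circulation $\Gamma$, equally spaced on a circle of radius $\mathsf r$, and one of circulation $\gamma\Gamma$ at the center. By scaling and reflection we take $\Gamma=\mathsf r=1$, so that
\begin{equation}\label{crystal}
\omega^{in}=\sum_{j=0}^N\gamma_j\delta_{\mathsf n_j},\qquad (\gamma_0,\mathsf n_0)=(\gamma,0),\qquad (\gamma_j,\mathsf n_j)=(1,e^{2\pi ij/N})\quad(1\le j\le N).
\end{equation}
If $\gamma=0$, the index $j=0$ is omitted everywhere. In these units the turnover time is $1$, and the inverse Reynolds number, the diffusive time and the aspect ratio are
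\[
\delta=\nu,\qquad \Td=\delta^{-1},\qquad \eps=\sqrt\tau,\quad\text{where }\tau=\nu t=t/\Td .
\]
Under the Helmholtz--Kirchhoff dynamics the crystal rotates with angular speed $\mathsf a=(N-1+2\gamma)/(4\pi)$. The Lamb--Oseen vortex is $G_\tau(x)=\tau^{-1}G(x/\eps)$, where $G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4}$.

\subsection{Main results}
Gallay \cite{G11} justified the approximation by Lamb--Oseen vortices on bounded time intervals, for any collision-free configuration. For crystals, the longest time scale known so far is the following.

\begin{theorem}[Dolce--Donati \cite{DD}]\label{thDD}
Let $\sigma\in[0,1)$. If $\delta$ is small, then for $0<t<\delta^{-\sigma}$ the solution of \eqref{NS}, \eqref{crystal} is within $C_\sigma\delta\eps^2$, in $L^1$, of a sum of Lamb--Oseen vortices corrected by an expansion in $\eps$ of order $M>(5-\sigma)/(1-\sigma)$. The outer vortices lie on a polygon of radius $1+O(\eps^6)$ that rotates with angular speed $\mathsf a+O(\eps^4)$.
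\end{theorem}

We replace the finite expansion by a single profile, independent of the viscosity, and obtain the same accuracy up to a logarithm of the diffusive time.

\begin{theorem}\label{thmain}
Let $N\ge2$ and $\gamma\in\R$. There exist constants $c_*,\delta_0,\tau_0,C>0$ and, for $0<\tau\le\tau_0$, an angular speed $a(\tau)$ and a vorticity $\omega_*(\cdot,\tau)$ supported in $\{|x|\le2\}$, all depending only on $N$ and $\gamma$, with the following property. For every $\delta\le\delta_0$ there is an angle $\alpha(t)$, with $\alpha(0)=0$, such that the solution of \eqref{NS}, \eqref{crystal} satisfies
\begin{equation}\label{main}
\int_{\R^2}\big|\omega(e^{i\alpha(t)}x,t)-\omega_*(x,\nu t)\big|\dd x\le C\delta\eps^2,\qquad |\alpha'(t)-a(\nu t)|\le C\delta\eps^4
\end{equation}
for all
\[
0<t\le c_*\,\frac{\Td}{|\log\delta|}.
\]
Moreover $\|\omega_*-\sum_j\gamma_jG_\tau(\cdot-\mathsf n_j)\|_{L^1}\le C\eps^2$, the outer vortices of $\omega_*$ have their centers of mass at distance $1+O(\eps^6)$ from the origin, and
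\begin{equation}\label{speed}
a=\mathsf a+\frac{\mathsf Q}{8\pi^2}\Big[\Big(\gamma-\frac{(N-1)(N-5)}{12}\Big)^2+2\cdot\mathbf 1_{\{N=2,\,\gamma\ne0\}}\Big]\eps^4+O(\eps^6),
\end{equation}
where $\mathsf Q>0$ is the universal constant defined in \eqref{Q}.
\end{theorem}

Integrating \eqref{main} gives $\alpha(t)=\int_0^ta(\nu t')\dd t'+O(\eps^6)$, so the phase is known to much better than a core size. For $\gamma\ge0$, the logarithm cannot be removed from a statement of this form.

\begin{proposition}\label{propsharp}
Let $\gamma\ge0$. If $g\in L^1$ vanishes outside a set of area $S$, then $\|\omega(t)-g\|_{L^1}\ge e^{-S/(4\pi\nu t)}$. In particular, this distance is at least $\sqrt\delta$ for all $t\ge\frac S{2\pi}\Td/|\log\delta|$.
\end{proposition}

One can still hope to reach the diffusive time at the lower precision $\eps^2$. This is left open in \cite{DD}, both for crystals and for the dipole, for which Dolce and Gallay \cite{DG} reached $t=\delta^{-\sigma}$. We settle the case of the dipole.

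\begin{theorem}\label{thdip}
There are universal constants $c_*,\delta_0,C>0$ such that, for $\delta\le\delta_0$, the solution of \eqref{NS} with $\omega^{in}=\delta_{(1,0)}-\delta_{(-1,0)}$ satisfies
\[
\big\|\omega(t)-G_\tau\big(\cdot-(1,Z(t))\big)+G_\tau\big(\cdot-(-1,Z(t))\big)\big\|_{L^1}\le C\eps^2\qquad\text{for all }0<t\le c_*\Td,
\]
where $Z(0)=0$ and $|Z'(t)+\frac1{4\pi}|\le C\eps^4|\log\eps|$.
\end{theorem}

\begin{remark}[What is not proved]
We do not reach $t=c\,\Td$ for crystals. The proof of Theorem~\ref{thdip} uses that vorticity which leaves a dipole always costs energy. In a crystal, vorticity sent far away carries off angular momentum, which would let the polygon contract and release energy. We have no bound on this flux once the vorticity outside the cores is large compared with $\delta$. Also, on their shorter time intervals, \cite{DD} identify the coefficient of $\eps^6$ in the radius and \cite{DG} that of $\eps^4$ in the speed of the dipole; we do not compute these two coefficients.
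\end{remark}

\subsection{Analogies and differences with previous related results}
The time scale $\delta^{-\sigma}$ was obtained for the dipole in \cite{DG}, for general pairs in \cite{ZZ}, and for crystals in \cite{DD}. Self-similar triangles are treated in \cite{DT,Ng}, again in regimes where the aspect ratio is at most a power of $\delta$. The results for relative equilibria rest on an expansion of finite order, whose remainder has to be smaller than a power of $\delta$.

Our profile $\omega_*$ is not obtained from an expansion. Up to errors $e^{-c/\eps^2}$, it is a family of rotating Euler flows that evolves by diffusion across its own streamlines. That the solution should drift along such a family is discussed in \cite{G12}, and averaging over streamlines is classical for passive scalars \cite{RY}. We construct the self-consistent family by a fixed point argument.

The stability proof follows the version of Arnold's method due to Gallay and \v Sver\'ak \cite{GS1,GS2}, with a truncated weight as in \cite{GS2,DG}. From \cite{DD} we take the modulation of the angle and the use of the angular momentum to control the radius. We do not construct a viscous correction to the profile; a linear term in the energy plays that role.

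The proof of Theorem~\ref{thdip} needs no refined approximate solution. Energy, impulse and rearrangements are the usual tools for the inviscid stability of vortex pairs \cite{BNL,AC}, and the convex functional we use is a truncation of the one in the free energy of \cite{GS1}. The point here is that, by the symmetrization estimate of \cite{ALT,GGL}, the dipole dissipates energy no faster than two isolated Lamb--Oseen vortices. The Reynolds number does not appear in this comparison.

\subsection{Plan of the paper}
Section~\ref{s2} collects notation and known results, and proves Proposition~\ref{propsharp}. The profile is constructed in Section~\ref{s3} and its stability is proved in Section~\ref{s4}. Section~\ref{s5}, which depends only on Section~\ref{s2}, treats the dipole.

\section{Notations and known results}\label{s2}
For $\xi=re^{i\theta}$ we put $z=r^2/4$ and $y=\log r$. Radial functions are regarded as functions of $r$, $z$ or $y$, as convenient, and $P_0$ is the average in $\theta$. We set
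\[
\Psi=\Delta^{-1}G,\qquad b=\de_y\Psi=\frac{1-e^{-z}}{2\pi},\qquad A=\frac{e^z-1}z,\qquad V=\frac1A,\qquad \lambda_*=\frac12\log A .
\]
Thus $\nabla\Psi=-A\nabla G$ and $V=2zG/b$. Since $A=\int_0^1e^{tz}\dd t$, we have $\frac14\le\de_z\lambda_*\le\frac12$. All the derivatives $(z\de_z)^n\de_z\lambda_*$ are bounded. Constants $c,C>0$ depend only on $N$ and $\gamma$ unless stated otherwise.

For both initial data we write $\omega=\sum_j\gamma_j\omega_j$, where $\gamma_j$ is the circulation of the $j$-th vortex and $\omega_j$ is the probability density that solves $\de_t\omega_j+\{\psi,\omega_j\}=\nu\Delta\omega_j$ starting from the $j$-th Dirac mass.

\begin{proposition}[{\cite[Lemmas 2.2, 2.3 and Theorem 2.4]{G11}}]\label{pG}
Let $\mathsf z_j(t)$ be the point vortex trajectories. If $\delta\le\delta_0$ and $0<t\le1$, then
\[
\omega_j(x,t)\le\frac{C_\delta}\tau e^{-|x-\mathsf z_j(0)|^2/(5\tau)},\qquad \int\big|\tau\omega_j(\mathsf z_j(t)+\eps\xi,t)-G(\xi)\big|^2e^{c|\xi|}\dd\xi\le C\eps^4 .
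\]
\end{proposition}

\begin{proposition}[\cite{ALT,GGL}]\label{pS}
For all $t>0$ and every measurable set $F$, one has $\int_F\omega_j\le1-e^{-|F|/(4\pi\tau)}$. Consequently $\omega_j\le1/(4\pi\tau)$, and $\int\beta(\omega_j)\le\int\beta(G_\tau)$ for every convex nondecreasing $\beta$ with $\beta(0)=0$.
\end{proposition}

This is the comparison between a convection-diffusion equation with divergence-free drift and the heat equation with symmetrized data, applied from an initial time that tends to $0$. Proposition~\ref{propsharp} follows at once, since $\omega\ge\omega_N$ when $\gamma\ge0$.

Finally, let $\mathrm m(f)=|\int f|+|\int\xi f|$ and $U_*=-|\nabla\lambda_*|^2+\frac\xi2\cdot\nabla\lambda_*-\frac12-V$.

\begin{proposition}[{\cite[Section 2 and Theorem 4.2]{GS1}}]\label{pGS}
There are $c_1,C>0$ such that
\begin{equation}\label{J}
J(f):=\frac12\int Af^2+\frac12\int f\Delta^{-1}f\ \ge\ c_1\int Af^2-C\,\mathrm m(f)^2\qquad\text{for all }f\in L^2(A\dd\xi).
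\end{equation}
If $v\in H^1$, $rv\in L^2$ and $\mathrm m(A^{-1/2}v)=0$, then $\int|\nabla v|^2+U_*v^2\ge c_1\int v^2$.
\end{proposition}

The second form is the diffusive form of \cite{GS1}, written for $v=A^{1/2}f$. In \cite{GS1}, the form $J$ is shown to be coercive on a subspace of codimension three. The version \eqref{J} follows by projection, because $(A+\Delta^{-1})\nabla G=0$.

\section{The approximate solution}\label{s3}
We work in a rotating frame with the slow time $\tau$. The $j$-th vortex is described in the variables $\xi=(x-\zeta_j)/\eps$ and $s=\log\tau$, where $\zeta_j=R(\tau)\mathsf n_j$. We take $\de_s$ at fixed $\xi$ and $\de_\tau$ at fixed $x$, so that
\[
\tau\de_\tau=\de_s-(\xi/2+\mathsf c_j)\cdot\nabla_\xi,\qquad \mathsf c_j=\tau\zeta_j'/\eps .
\]
A family $(f_j)$ is called \emph{symmetric} if $f_j=f_N(e^{-2\pi ij/N}\cdot)$ for $j\ge1$ and $f_0$ is $N$-fold symmetric.

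\begin{proposition}\label{pconstr}
There exist $\tau_0,\varsigma>0$, functions $R(\tau),a(\tau)$, and a symmetric family of probability densities $\bo_j=\tau^{-1}\Omega_j(\xi,s)$, with $\bo_N$ even in $x_2$, such that the following holds for $\tau\le\tau_0$. We write $\bo=\sum\gamma_j\bo_j$ and $\bar\Phi=\Delta^{-1}\bo-\frac a2|x|^2$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item We have $|R-1|+|\tau R'|\le C\eps^3$, $|a-\mathsf a|\le C\eps$, $\int|x|^2\bo=N+4(N+\gamma)\tau$, and
\[
|\Omega_j-G|\le C\eps^2e^{-z/2},\qquad \Omega_j+|\nabla\Omega_j|+|\nabla^2\Omega_j|+|\de_s\Omega_j|\le Ce^{-3z/4}.
\]
\item There are regions $\{z\le\varsigma/(2\tau)\}\subset D_j\subset\{z\le2\varsigma/\tau\}$, lying in well separated discs of the $x$-plane, and Lipschitz weights $W_j=\tau e^{2\lambda_j}$ that are functions of $\bo_j$ and $\tau$. We have $\lambda_j\le5z/8+C$ everywhere, $\lambda_j=\varsigma/(2\tau)$ outside $D_j$, and, in $D_j$,
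\[
|\lambda_j-\lambda_*|+|\de_s\lambda_j|+(1+r)|\nabla_\xi(\lambda_j-\lambda_*)|\le C\eps^2(1+z)^2\le(1+z)/100 .
\]
\item The vector field $\be_j=\nabla\bar\Phi+\gamma_jW_j\nabla\bo_j$ satisfies $|\be_j|\le Ce^{-c/\tau}$ in $D_j$, and $|\be_j|\le C\tau^{-1}(1+|x|)$ everywhere.
\item There is a Lipschitz function $\chi_j$, supported in $D_j$, with $|\chi_j|+|\nabla_\xi\chi_j|+|\de_s\chi_j|\le C\eps^2(1+r)^C$, such that
\[
\rho_j:=\de_\tau\bo_j-\Delta\bo_j-\{\chi_j,\bo_j\}\quad\text{satisfies}\quad|\rho_j|\le C\tau^{-2}(1+r)^Ce^{-3z/4}\mathbf 1_{\{z\ge\varsigma/(4\tau)\}}.
\]
\end{enumerate}
\end{proposition}

Property (c) says that $\bo$ is a rotating Euler flow, and (d) that diffusion acts on it only through its averages over streamlines, both up to exponentially small errors.

\subsection{Diffusion across given streamlines}
Let $\de$ stand for any of $\de_y,\de_\theta,\de_s$. We write $g=\cO_n(m)$ if $|\de^\beta g|\le Cm$ a.e.\ for all $|\beta|\le n$. We write $g=\cO_n^+(m)$ if $g$, $\de_yg$ and $\de_\theta g$ are $\cO_n(m)$. At each $s$ we use the norms
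\[
\|g\|_0=|g(0)|+\operatorname*{ess\,sup}_\xi\frac{e^{z/2}|g(\xi)-g(0)e^{-z}|}{\min(r,1)},\qquad\|g\|_n=\sum_{|\beta|\le n}\|\de^\beta g\|_0 ,
\]
where $g(0)$ is the essential limit at the origin. Given a small $\ell>0$, let
\[
\varpi=\min\{\eps^2(4+z),\ell^2\},\qquad s\le s_0,\qquad e^{s_0/2}\le\ell .
\]
In the next two lemmas $\ell$ is small in terms of the constant in the hypothesis. The constants in the conclusions depend on that constant, but not on $\ell$.

\begin{lemma}\label{l1D}
Let $d(z,s)=\cO_3(\varpi^2)$. The problem
\begin{equation}\label{M}
M_s=z(1+d)M_{zz}+zM_z,\qquad M(0,s)=1,
\end{equation}
has a solution $M=e^{-z(1+q)}$ with
\[
q=\cO_3(\varpi^2),\qquad\de_yq=\cO_3\big(r(1+r)\varpi^2\big),\qquad\de_zq=\cO_2(\varpi^2).
\]
It is the only solution that decays at infinity and tends uniformly to $e^{-z}$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. Put $T=z\de_z$, $\Delta_4=z\de_z^2+2\de_z$ and $\tilde q=q+Tq$. On radial functions of $\mathsf x\in\R^4$, with $z=|\mathsf x|^2/4$, the operator $\Delta_4$ is the Laplacian and $T=\frac12\mathsf x\cdot\nabla$. Equation \eqref{M} becomes
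\begin{equation}\label{q}
\Delta_4q=q_s+Tq+q+\tilde q^{\,2}+\frac d{1+d}(1+\tilde q-q_s).
\end{equation}

By mollification, truncation and compactness, it is enough to prove the bounds when $d$ is smooth and supported in a compact subset of $\{z>0,\ s\le s_0\}$. In that case we solve $g_s=(1+d)\Delta_4g+Tg+g$ in $\R^4$, with $g=(1-e^{-z})/z$ for $s$ near $-\infty$, and set $M=1-zg$. This solves \eqref{M}, and $M>0$ by the maximum principle. The kernel of $e^{s'(\Delta_4+T+1)}$ is a multiple of $\exp\big(-|\mathsf x-e^{-s'/2}\mathsf x'|^2/(4-4e^{-s'})\big)$. Duhamel's formula therefore shows that $M-e^{-z}$ and its derivatives are $O(e^{-(1+c')z})$, for some $c'=c'(d)>0$. Hence $q$ is smooth on $\R^4$, vanishes for $s$ near $-\infty$, and decays rapidly with all its derivatives.

Let $q_{ij}=\de_s^iT^jq$ and $\Sigma=\sum_{i+j\le3}|q_{ij}|$. Apply $\de_s^i(T+1)^j$ to \eqref{q} and use $(T+1)\Delta_4=\Delta_4T$. As long as $\Sigma\le\ell^2$, we find for $i+j\le3$ that
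\begin{equation}\label{qij}
\Big(\frac{\de_s}{1+d}-\Delta_4+(1+O(\ell^2))T+j+1\Big)q_{ij}=O\Big(\varpi^2+\ell^2\Sigma+\sum_{j'<j,\ i'+j'\le3}|q_{i'j'}|\Big).
\end{equation}
The operator on the left maps each of the weights $m=\ell^4$ and $m=e^{2s}(4+z)^2$ to a function that is at least $m$. The maximum principle and induction on $j$ give $\sup\Sigma/m\le C(1+\ell^2\sup\Sigma/m)$. Hence $\Sigma\le C\varpi^2$. This is smaller than $\ell^2/2$, so by continuity the bound holds up to $s_0$.

Next, regard \eqref{qij} as a linear equation on a parabolic cylinder of radius $(1+|\mathsf x|)^{-1}$. Its leading coefficient is uniformly close to $1$, so the interior $W^{2,1}_7$ estimate applies and gives $|\nabla q_{ij}|\le C(1+|\mathsf x|)\varpi^2$. This is the second bound. Finally, \eqref{q} shows that $\Delta_4q=\cO_2(\varpi^2)$, and the third bound follows from $q_z(z)=\int_0^1t\,(\Delta_4q)(tz)\dd t$.
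\end{proof}

With $u=z(1+q)$ we record that
\begin{equation}\label{Mz}
-M_z=(1+\tilde q)e^{-u},\qquad(1+d)M_{zz}=(1+\tilde q-q_s)e^{-u}.
\end{equation}

\begin{lemma}\label{lstream}
Let $\varphi/b=\cO_3^+(\varpi)$ and $\Phi=\Psi+\varphi$. Let $4\pi\fz(\xi,s)$ be the area of $\{\Phi(\cdot,s)<\Phi(\xi,s)\}$, and define $d$ by $4\pi z(1+d)=\oint_{\{\fz=z\}}|\nabla\fz|$. Then $\fz/z=1+\cO_3^+(\varpi)$ and $d=\cO_3(\varpi^2)$. With $M$ from Lemma~\ref{l1D}, the function $\Omega=\Omega[\varphi]:=-M_z(\fz,s)/(4\pi)$ is a probability density. It satisfies
\begin{equation}\label{quad}
\|\Omega-G+V(1-P_0)\varphi\|_3\le C\eps^4,\qquad\Omega+|\nabla\Omega|+|\nabla^2\Omega|+|\Omega_s|\le Ce^{-3z/4},
\end{equation}
and, for all $z>0$ and $\mathsf c\in\R^2$,
\begin{equation}\label{avg}
\int_{\{\fz<z\}}\Big(\Omega_s-\Delta\Omega-\operatorname{div}\big((\xi/2+\mathsf c)\Omega\big)\Big)\dd\xi=0 .
\end{equation}
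\end{lemma}

\begin{proof}
Call a change of variable $y\mapsto y+\eta(y,\theta,s)$ admissible if $\eta=\cO_3^+(\varpi)$. By the chain rule, compositions and inverses of admissible maps are admissible. If also $g=\cO_3^+(\varpi)$, then
\[
g(y+\eta)-g(y)=\eta\int_0^1g_y(y+t\eta)\dd t=\cO_3(\varpi^2).
\]
Since $\de_y^nb=O(b)$ for all $n$, we can write $\Phi=\Psi(y+\eta_1)$ with $\eta_1=\varphi/b+\cO_3^+(\varpi^2)$. Inverting, the level curve $\{\Phi=\Psi(y')\}$ is a graph $y=y'+\eta_2(y',\theta,s)$, where $\eta_2=-\varphi/b+\cO_3(\varpi^2)$. It encloses the same area as the circle of logarithmic radius $\upsilon=y'+\frac12\log P_0e^{2\eta_2}$. Hence $y\mapsto\upsilon$ is admissible, and
\begin{equation}\label{ups}
\fz=ze^{2(\upsilon-y)},\qquad\upsilon-y=(1-P_0)\varphi/b+\cO_3(\varpi^2).
\end{equation}

Now write the level curves as $y=\upsilon+\eta(\upsilon,\theta,s)$, so that $\eta=\cO_3^+(\varpi)$ and $P_0e^{2\eta}=1$. The integral $\oint|\nabla\upsilon|$ is conformally invariant. Computing it in the variables $(y,\theta)$, we get
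\[
d=P_0\frac{1+\eta_\theta^2}{1+\eta_\upsilon}-1=P_0\frac{\eta_\theta^2+\eta_\upsilon^2}{1+\eta_\upsilon}+P_0\big((e^{2\eta}-1)\eta_\upsilon\big)=\cO_3(\varpi^2),
\]
where we used $P_0(e^{2\eta}\eta_\upsilon)=0$.

By Lemma~\ref{l1D} and \eqref{Mz}, $-M_z/(4\pi)=(1+q(0,s))G+\cO_3(\eps^4re^{-4z/5})$. By \eqref{ups} and Taylor's formula, $G(\fz)=G-V(1-P_0)\varphi+\cO_3(\eps^4re^{-3z/4})$. Together these give the first bound in \eqref{quad}. The second follows from \eqref{Mz}, since $|\nabla\fz|\le Cr$ and $|\nabla^2\fz|\le C$.

The set $\{\fz<z\}$ has area $4\pi z$, independent of $s$, and carries the mass $1-M$. Since $\Omega$ is constant on its boundary, the three terms in \eqref{avg} equal $-M_s$, $z(1+d)M_{zz}$ and $zM_z$. Their sum vanishes by \eqref{M}.
\end{proof}

\subsection{The fixed point}
Let $Kh$ be $\Delta^{-1}h$ minus its Taylor polynomial of degree one at the origin, and set
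\[
\mathsf L=I+V(1-P_0)K .
\]

\begin{lemma}\label{lL}
One has $Kh=\cO_3^+\big(\|h\|_3\,r^2/(1+r)\big)$. The operator $\mathsf L$ is invertible, preserves each angular Fourier mode, and satisfies $\|\mathsf L^{-1}g\|_3\le C_1\|g\|_3$.
\end{lemma}

\begin{proof}
We have $|\nabla Kh(\xi)|\le\frac r{2\pi}\int|h(\xi')|\,|\xi'|^{-1}|\xi-\xi'|^{-1}\dd\xi'$. Use this for $h-h(0)e^{-z}$, and the explicit potential for $e^{-z}$. The result is $|\nabla Kh|\le C\|h\|_0\,r/(1+r)$. The operator $K$ commutes with $\de_\theta$ and $\de_s$, and $\de_yK=K(\de_y+2)$. This proves the first claim. It also shows that $V(1-P_0)K$ is compact for the norm $\|\cdot\|_0$.

Suppose $\mathsf Lh=0$. Then $P_0h=0$, and $g=Kh$ solves $\Delta g+Vg=0$ with $g=O(r^2)$ at the origin. The regular solution in the first angular mode is $\Psi_r>0$, which vanishes only to first order. So $g$ has no first mode. For a mode $g_n$ with $n\ge2$, the ratio $f=g_n/\Psi_r$ tends to zero at $0$ and at $\infty$, and it satisfies $(r\Psi_r^2f_r)_r=(n^2-1)r^{-1}\Psi_r^2f$. Hence $f=0$. By the Fredholm alternative, $\mathsf L$ is invertible for $\|\cdot\|_0$.

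The derivatives $\de_\theta$ and $\de_s$ commute with $\mathsf L$. The $y$-derivatives of $h=\mathsf L^{-1}g$ are bounded inductively from $h=g-V(1-P_0)Kh$, because $K$ gains one such derivative.
\end{proof}

Let $\mathfrak B$ be the set of symmetric families $h=(h_j(\xi,s))$, with $h_0$ and $h_N$ even in $\xi_2$, such that $\|h_j\|_3\le\Lambda\eps^2$ for $j=0,N$ and a.e.\ $s\le s_0$. This set is convex, and compact for locally uniform convergence. We will choose first $\Lambda$, then $\ell$, then $s_0$. Let $\vartheta$ be a radial cutoff at scale $\ell$, equal to $1$ for $|x|\le\ell$ and to $0$ for $|x|\ge2\ell$, where $10\ell\le\min_{j\ne k}|\mathsf n_j-\mathsf n_k|$.

Given $h\in\mathfrak B$, let $R$ be the root close to $1$ of
\begin{equation}\label{R}
NR^2+2N\eps R\int\xi_1h_N+\eps^2\int|\xi|^2(Nh_N+\gamma h_0)=N .
\end{equation}
Set $\bo_j=\tau^{-1}(G+h_j)$ and $\psi_j=\sum_{k\ne j}\gamma_k\Delta^{-1}\big(\vartheta(\cdot-\zeta_k)\bo_k\big)$. The function $\psi_j$ is harmonic in a fixed disc around $\zeta_j$. Define $a$ by requiring that
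\begin{equation}\label{stag}
\gamma_j\Delta^{-1}\bo_j+\psi_j-\tfrac a2|x|^2
\end{equation}
have a critical point at $\zeta_j$. By symmetry this is the single condition that the $x_1$-derivative vanish for $j=N$. We get $R=1+\cO_3(\eps^3)$ and $a=\mathsf a+\cO_3(\eps)$, with constants depending on $\Lambda$.

Up to an additive constant, \eqref{stag} equals $\gamma_j(\Psi+Kh_j+H_j)$. Here $\gamma_jH_j(\xi)$ is $(\psi_j-\frac a2|x|^2)(\zeta_j+\eps\xi)$ minus its Taylor polynomial of degree one. For $s_0$ small enough, $H_j=\cO_3^+(\eps^2r^2)$ on $\{\eps r\le2\ell\}$, with a constant independent of $\Lambda$ and $\ell$. Therefore
\[
\varphi_j=\vartheta(\eps\xi)(Kh_j+H_j)
\]
satisfies the hypothesis of Lemma~\ref{lstream}, with a constant independent of $\ell$. Consider the map
\[
h_j\longmapsto\mathsf L^{-1}\big(\Omega[\varphi_j]-G+V(1-P_0)Kh_j\big).
\]
By \eqref{quad} and the decay of $V$, its value is
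\begin{equation}\label{lead}
-\mathsf L^{-1}\big(V(1-P_0)\vartheta(\eps\xi)H_j\big)+O(\eps^4)\qquad\text{in the norm }\|\cdot\|_3 .
\end{equation}
The first term has norm at most $C_2\eps^2$, with $C_2$ independent of $\Lambda$ and $\ell$. Take $\Lambda=2C_2$, then $\ell$ small, then $s_0$ small. The map then sends $\mathfrak B$ into itself.

The map is also continuous. Indeed, if $h^n\to h$ in $\mathfrak B$, the uniform bounds and interpolation show that $R$, $a$, $\fz$ and $d$ converge locally uniformly. The functions $M$ then converge in $C^1_{\rm loc}$, by compactness and the uniqueness in Lemma~\ref{l1D}. The Schauder--Tychonoff theorem gives a fixed point, for which $\Omega_j:=G+h_j=\Omega[\varphi_j]$. Part (a) of Proposition~\ref{pconstr} follows; the identity for the angular momentum is \eqref{R}.

\subsection{The weight and the corrector}
We prove (b)--(d). Fix $j$, let $\Phi=\Psi+\varphi_j$ and $\Omega=\Omega_j$, and work in $\{\eps r<\ell/2\}$, where the cutoff plays no role. Both $\Phi$ and $\Omega$ are functions of $(\fz,s)$, so $\nabla\Phi=-e^{2\lambda}\nabla\Omega$ for some $\lambda(\fz,s)$. We compute $\lambda$ by comparing fluxes through $\{\fz=z\}$. Since $\Delta\Phi=\Omega-2a\eps^2/\gamma_j$, the flux of $\nabla\Phi$ is $1-M-8\pi a\eps^2z/\gamma_j$. The flux of $\nabla\Omega$ is $-z(1+d)M_{zz}$. By \eqref{Mz},
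\begin{equation}\label{lam}
e^{2\lambda}=\frac{A(u)}{1+\tilde q-q_s}\Big(1+q-\frac{8\pi a\eps^2}{\gamma_j}\,\frac u{1-e^{-u}}\Big).
\end{equation}
Lemma~\ref{l1D} shows that $q_z$, $\tilde q_z$ and $q_{sz}$ are $\cO_1(\varpi^2)$. Hence $\de_z(\lambda-\lambda_*)=\cO_1(\varpi)$; in particular $\lambda$ increases with $\fz$. Composing with $\fz$, we obtain, as functions of $\xi$,
\begin{equation}\label{lam2}
\lambda-\lambda_*=\cO_1\big((1+z)\varpi\big),\qquad\nabla(\lambda-\lambda_*)=\cO_1(r\varpi).
\end{equation}
Choose $\varsigma\ll\ell^2$ and let $D_j=\{\lambda<\varsigma/(2\tau)\}$. Put $\lambda_j=\lambda$ in $D_j$ and $\lambda_j=\varsigma/(2\tau)$ outside. For $\varsigma$ and $\tau_0$ small, \eqref{lam2} gives (b).

In $D_j$ we have $\be_j=\sum_{k\ne j}\gamma_k\nabla\Delta^{-1}\big((1-\vartheta(\cdot-\zeta_k))\bo_k\big)$, which is $O(e^{-c/\tau})$. By \eqref{lam}, $e^{2\lambda_j}\le Ce^{u(\fz)}$ in $D_j$. This remains true outside $D_j$ because $u$ is increasing. Thus $e^{2\lambda_j}|\nabla\Omega|\le Cr$ by \eqref{Mz}, and (c) follows.

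For (d), let $\mathcal R=\tau^2(\de_\tau-\Delta_x)\bo_j$. This is the integrand in \eqref{avg}, with $\mathsf c=\mathsf c_j=\cO_2(\eps^2)$. Write $\Omega$ as a function of $(\Phi,s)$, and recall that $\Delta\Phi$ is constant on streamlines. Then
\[
-e^{2\lambda}\mathcal R=\Upsilon+\text{a function of }(\fz,s),\qquad\Upsilon=\Phi_s+(2\nabla\lambda-\xi/2-\mathsf c_j)\cdot\nabla\Phi .
\]
Let $\Upsilon_*(z)=(2\nabla\lambda_*-\xi/2)\cdot\nabla\Psi$. By \eqref{lam2}, $\tilde\Upsilon:=\Upsilon-\Upsilon_*(\fz)=\cO_1(\eps^2r(1+r)^C)$.

Put $\varrho=r^2/\Phi_y=\cO_3(1+z)$. The area element is $\varrho\dd\Phi\dd\theta$, and $\{\Phi,\cdot\}=\varrho^{-1}\de_\theta$, with $\de_\theta$ taken along streamlines. Let $\langle\cdot\rangle$ denote the average over a streamline for the measure $\varrho\dd\theta$. By \eqref{avg}, $\langle\mathcal R\rangle=0$, so $-e^{2\lambda}\mathcal R=\tilde\Upsilon-\langle\tilde\Upsilon\rangle$. Integrating along streamlines, define
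\[
\chi=-\int_0^\theta\varrho\,\big(\tilde\Upsilon-\langle\tilde\Upsilon\rangle\big)\dd\theta'=\cO_1\big(\eps^2r(1+r)^C\big).
\]
This function is periodic in $\theta$, and $\{\chi,\Omega\}=e^{-2\lambda}\{\Phi,\chi\}=\mathcal R$. The factor $r$ makes $\nabla\chi$ bounded at the origin. We obtain $\chi_j$ by cutting off $\chi$ between $z=\varsigma/(4\tau)$ and $z=\varsigma/(2\tau)$. This completes the proof of Proposition~\ref{pconstr}.\qed

\subsection{Radius and angular speed}\label{s34}
The field $W_j\bo_j\nabla\bo_j$ is the gradient of a decaying function, so (c) gives the force balance
\begin{equation}\label{force}
\int\bo_j\nabla\bar\Phi\dd x=O(e^{-c/\tau}).
\end{equation}
Let $S_j=\sum_{k\ne j}\gamma_k(\mathsf n_j-\mathsf n_k)^{-2}$ and
\begin{equation}\label{Q}
\mathsf Q=\int\Re(\xi^2)\,\mathsf L^{-1}\big(V\Re(\xi^2)\big)\dd\xi .
\end{equation}
On the second angular mode, $\mathsf L^{-1}V=(A+\Delta^{-1})^{-1}$. Hence $\mathsf Q>0$ by \eqref{J}.

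The function $(1-P_0)H_j$ contains only modes $n\ge2$. Its second mode is $-\frac{\eps^2}{4\pi\gamma_j}\Re(S_j\xi^2)+O(\eps^5r^2)$, and the rest is $O(\eps^3r^3)$. Therefore \eqref{lead} yields
\[
\Big|\int\xi h_j\Big|+\Big|\int|\xi|^2h_j\Big|=O(\eps^4),\qquad\int\xi^2h_j=\frac{\mathsf Q\,\eps^2}{4\pi\gamma_j}\overline{S_j}+O(\eps^4),\qquad\int\xi^3h_j=O(\eps^3).
\]
The center of mass of $\bo_j$ is $\mathsf R\,\mathsf n_j$, with $\mathsf R=R+\eps\int\xi_1h_N$. By \eqref{R}, $\mathsf R=1+O(\eps^6)$.

Take the scalar product of \eqref{force} with $\gamma_j\mathsf R\,\mathsf n_j$, sum over $j$, and expand about the centers of mass. The self-interactions vanish, and we get
\begin{align*}
N\mathsf R^2a&=\frac1{4\pi}\sum_{j\ne k}\gamma_j\gamma_k\Re\iint\frac{\mathsf R(\mathsf n_j-\mathsf n_k)}{x-x'}\,\bo_j(x)\bo_k(x')\dd x\dd x'+O(e^{-c/\tau})\\
&=N\mathsf a+\frac{\eps^2}{2\pi}\sum_j\gamma_j\Re\Big(S_j\int\xi^2h_j\Big)+O(\eps^6)
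=N\mathsf a+\frac{\mathsf Q\,\eps^4}{8\pi^2}\sum_j|S_j|^2+O(\eps^6).
\end{align*}
For $j\ge1$ we have $|S_j|=|\gamma-(N-1)(N-5)/12|$; see \cite[Appendix A]{DD}. Also $S_0=2$ if $N=2$, and $S_0=0$ otherwise. This proves \eqref{speed}. We set
\[
\omega_*=\sum_j\gamma_j\,\vartheta(\cdot-\zeta_j)\,\bo_j .
\]
It has the properties stated in Theorem~\ref{thmain}, and $\|\omega_*-\bo\|_{L^1}\le Ce^{-c/\tau}$.

\section{The nonlinear corrections}\label{s4}
\subsection{The nonlinear system}
Let $\alpha(t)$ be the continuous argument of $\int x\,\omega_N\dd x$ with $\alpha(0)=0$. From now on $\omega_j$ stands for $\omega_j(e^{i\alpha}x,t)$. This family is symmetric by uniqueness. We write $\alpha'(t)=a+\fb$ and
\[
w_j=\omega_j-\bo_j,\qquad w=\sum\gamma_jw_j,\qquad\varphi=\Delta^{-1}w-\frac\fb2|x|^2,\qquad\mu_j=\gamma_jW_jw_j+\varphi .
\]
Since $\{W_j,\bo_j\}=0$, we have $\{\bar\Phi,\omega_j\}=\be_j^\perp\cdot\nabla\omega_j+\{\gamma_jW_jw_j,\bo_j\}$. The equation for $w_j$ is therefore
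\begin{equation}\label{w}
\de_\tau w_j=\Delta w_j-\frac1\delta\{\mu_j+\delta\chi_j,\bo_j\}-\frac1\delta\{\varphi,w_j\}-\frac1\delta\,\be_j^\perp\cdot\nabla\omega_j-\rho_j .
\end{equation}
The exact solution satisfies $\int|x|^2\omega=N+4(N+\gamma)\tau$. Combining this with (a), the symmetry and the choice of $\alpha$, we have
\begin{equation}\label{cons}
\int w_j=0,\qquad\int x\,w_0=0,\qquad\int x_2w_N=0,\qquad\int|x|^2w=0 .
\end{equation}
As functions of $\xi$, define $\sw_j=\tau w_j$ and $v_j=e^{\lambda_j}\sw_j$, and let
\[
\|v\|^2=\sum_j\int v_j^2\dd\xi=\sum_j\int W_jw_j^2\dd x,\qquad\|v\|_*^2=\sum_j\int\Big(|\nabla v_j|^2+\big(1+\min(z,\tau^{-1})\big)v_j^2\Big)\dd\xi .
\]

Fix $\delta\le\delta_0$. Proposition~\ref{pG} shows that $\sw_j\to0$ in $L^2$ as $\tau\to0$, and that $|\sw_j|\le C_\delta e^{-3z/4}$ for small $\tau$. Since $\lambda_j\le5z/8+C$, it follows that $\|v\|\to0$. Put $\tau_*=c_*/|\log\delta|$. We work on the maximal subinterval $(0,\tau_1)$ of $(0,\tau_*)$ on which $\alpha$ is defined and
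\begin{equation}\tag{B}\label{B}
\|v\|\le\delta\sqrt{\tau_*}.
\end{equation}
We denote by $\fn$ any quantity bounded by $C\delta^{-C}e^{-c/\tau}$, with constants independent of $c_*$. Only finitely many such quantities occur. We can thus take $c_*$ so small that all of them satisfy
\begin{equation}\label{negl}
|\fn|\le\delta^2\tau^4\qquad\text{for }\tau\le\tau_* .
\end{equation}
This is the only place where the logarithm is needed.

\subsection{Tails, moments and angular speed}
\begin{lemma}\label{ltail}
Under \eqref{B}, we have
\begin{gather}
\|w_j\|_{L^2(D_j^c)}+\int_{D_j^c}(1+|x|^2)|w_j|\dd x=\fn,\qquad\|w_j\|_{L^1}\le C\|v\|+\fn,\label{tail}\\
\mathrm m(\sw_j)\le C\eps\|v\|+\fn,\qquad|\fb|\le C\eps^2\|v\|+\fn,\qquad\|\nabla_\xi\varphi\|_{L^\infty(D_j)}\le C\|v\|_*+\fn.\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
Proposition~\ref{pS} gives $|\nabla\Delta^{-1}\omega_j|\le C\tau^{-1/2}$. Hence $I=\int(1+|x|^2)^2\omega_j$ satisfies $\de_\tau I\le C\delta^{-1}\tau^{-1/2}I^{3/4}$, and so $I\le C\delta^{-4}$. By (b), $\|w_j\|_{L^2(D_j^c)}\le\tau^{-1/2}e^{-\varsigma/(2\tau)}$. For any $L\ge1$ it follows that
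\[
\int_{D_j^c}(1+|x|^2)|w_j|\le CL^3\tau^{-1/2}e^{-\varsigma/(2\tau)}+CL^{-2}\delta^{-4}.
\]
We choose $L=e^{\varsigma/(10\tau)}$. In $D_j$ we have $\lambda_j\ge z/5-C$, so $\int_{D_j}(1+r^2)|\sw_j|\dd\xi\le C\|v\|$. This proves \eqref{tail}.

The last identity in \eqref{cons} reads $2NR\int\xi_1\sw_N=-\eps\sum_j\gamma_j\int|\xi|^2\sw_j$. With the other three identities, it gives the bound on $\mathrm m(\sw_j)$. By Taylor's formula, if $F$ is $C^2$ on a disc containing $D_j$, then
\begin{equation}\label{test}
\Big|\int_{D_j}Fw_j\dd x\Big|\le(C\eps^2\|v\|+\fn)\|F\|_{C^2}.
\end{equation}
In particular $\int x_1\omega_N\ge\frac12$, so $\alpha$ remains well defined. Differentiating $\int x_2\omega_N=0$ in time, we get
\[
(a+\fb)\int x_1\omega_N=\sum_{k\ne N}\gamma_k\int\omega_N\,\de_1\Delta^{-1}\omega_k .
\]
By \eqref{force}, the $\bo_j$ satisfy the same identity with $\fb=0$, up to $\fn$. We subtract the two. The parts of the integrals outside $D_N\times D_k$ contribute $\fn$, by \eqref{tail} and the velocity bound. On $D_N\times D_k$ the kernel is smooth and \eqref{test} applies. This bounds $\fb$.

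Finally,
\[
\|\nabla_\xi\varphi\|_{L^\infty(D_j)}\le C\sum_k(\|\sw_k\|_{L^1}+\|\sw_k\|_{L^4})+C\eps|\fb|,
\]
and $\|\sw_k\|_{L^4}\le C\|v_k\|_{H^1}$.
\end{proof}

\subsection{Energy and dissipation functionals}
We define
\[
\mathcal E=\frac12\sum_j\gamma_j^2\int W_jw_j^2+\frac12\int w\Delta^{-1}w,\qquad\mathcal D=\sum_j\gamma_j^2\int\big(|\nabla v_j|^2+U_jv_j^2\big)\dd\xi,
\]
where $U_j=-|\nabla_\xi\lambda_j|^2-\tau\de_\tau\lambda_j-\frac12-e^{-2\lambda_j}$.

\begin{lemma}\label{lcoer}
Under \eqref{B}, and for $c_*$ small,
\[
c\|v\|^2-|\fn|\le\mathcal E\le C\|v\|^2+|\fn|,\qquad\mathcal D\ge c\|v\|_*^2-|\fn| .
\]
\end{lemma}

\begin{proof}
Let $f_j=A^{-1/2}v_j$. In $D_j$ we have $|e^{-\lambda_j}-e^{-\lambda_*}|\le C\eps^2(1+z)^2e^{-z/5}$. Together with \eqref{tail}, this shows that $\sw_j-f_j$ has norm at most $C\eps^2\|v\|+\fn$ in $L^2\cap L^1((1+r)\dd\xi)$. Hence $\mathrm m(f_j)\le C\eps\|v\|+\fn$.

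For $j\ne k$, \eqref{tail} and \eqref{test} give $\int w_j\Delta^{-1}w_k=O(\eps^2\|v\|^2)+\fn$. The diagonal terms are scale invariant because $\int w_j=0$. Thus $\mathcal E=\sum_j\gamma_j^2J(f_j)+O(\eps^2\|v\|^2)+\fn$, and \eqref{J} gives the first claim.

We turn to $\mathcal D$. The bounds on $\de_z\lambda_*$ imply $U_*\ge\frac3{16}z-\frac32$. By (b), $U_j\ge z/8-C$ in $D_j$, and $U_j\to U_*$ locally uniformly as $\tau\to0$. Outside $D_j$ we have $U_j\ge\varsigma/(2\tau)-2$. Therefore
\begin{equation}\label{U}
U_j\ge c\min(z,\tau^{-1})-C .
\end{equation}
We claim that, for small $\tau$ and every $g\in H^1$,
\[
\int|\nabla g|^2+U_jg^2\ge c\|g\|_*^2-C\,\mathrm m(A^{-1/2}g)^2 .
\]
If not, there are $\tau_n\to0$ and $g_n$ with $\|g_n\|_*=1$ for which the left side has nonpositive upper limit and $\mathrm m(A^{-1/2}g_n)\to0$. The normalization makes $(g_n)$ compact in $L^2$, and by \eqref{U} a limit point $g$ is nonzero. It satisfies $g\in H^1$, $rg\in L^2$ and $\mathrm m(A^{-1/2}g)=0$. By lower semicontinuity, $\int|\nabla g|^2+U_*g^2\le0$. This contradicts Proposition~\ref{pGS}. The claim, applied to $g=v_j$, finishes the proof.
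\end{proof}

\subsection{Energy estimates}
We use the corrected energy
\[
\mathcal F=\mathcal E+\delta\sum_j\gamma_j\int\chi_jw_j\dd x .
\]
By (d), $|\mathcal F-\mathcal E|\le C\delta\eps^2\|v\|$.

\begin{lemma}\label{lenergy}
Under \eqref{B}, and for $c_*$ small, $\tau\de_\tau\mathcal F\le C\delta^2\tau^2$.
\end{lemma}

\begin{proof}
Since $\int|x|^2\de_\tau w=0$ by \eqref{cons}, we may include the term $-\frac\fb2|x|^2$ in the multiplier:
\[
\de_\tau\mathcal F=\sum_j\gamma_j\int(\mu_j+\delta\chi_j)\,\de_\tau w_j+\sum_j\int\Big(\frac{\gamma_j^2}2w_j^2\,\de_\tau W_j+\delta\gamma_jw_j\,\de_\tau\chi_j\Big).
\]
We insert \eqref{w}. The term $\{\mu_j+\delta\chi_j,\bo_j\}$ drops out exactly, because it is tested against $\mu_j+\delta\chi_j$. Four groups of terms remain.

\emph{Step 1: diffusion.} We have $\int\varphi\Delta w=\int w^2=\sum_j\gamma_j^2\int w_j^2+\fn$ by \eqref{tail}, and
\[
-\tau\int W_jw_j\Delta w_j\dd x=\int\big(|\nabla v_j|^2-|\nabla\lambda_j|^2v_j^2\big)\dd\xi .
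\]
So the terms containing $\mu_j\Delta w_j$ and $\de_\tau W_j$ contribute $-\mathcal D+\fn$ to $\tau\de_\tau\mathcal F$.

\emph{Step 2: the corrector.} By (b) and (d),
\[
\delta\tau\Big|\int\big(w_j\de_\tau\chi_j-\nabla\chi_j\cdot\nabla w_j\big)\dd x\Big|\le C\delta\eps^2\|v\|_* .
\]

\emph{Step 3: the nonlinear term.} Since $\int\varphi\{\varphi,w_j\}=0$, an integration by parts gives
\[
-\frac\tau\delta\int(\mu_j+\delta\chi_j)\{\varphi,w_j\}\dd x=\int_{D_j}\Big(\frac{\gamma_j}\delta v_j^2\{\varphi,\lambda_j\}+\sw_j\{\varphi,\chi_j\}\Big)\dd\xi .
\]
In $D_j$ we have $|\nabla\lambda_j|\le C(1+r)$ and $z\le1/\tau$. By \eqref{mom} and \eqref{B}, the right side is at most
\[
C(\delta^{-1}\|v\|+\eps^2)\|v\|_*(\|v\|_*+|\fn|)\le C\sqrt{\tau_*}\,\|v\|_*^2+|\fn| .
\]

\emph{Step 4: the residuals.} We have $|\varphi|+|\nabla\varphi|^2\le C(\delta\tau)^{-C}(1+|x|^2)$ and $W_jw_j=e^{\lambda_j}v_j$, with $e^{\lambda_j}e^{-3z/4}\le Ce^{-z/8}$. By (a), (c) and (d), the terms containing $\rho_j$ and $\be_j^\perp\cdot\nabla\bo_j$ are therefore $\fn$. The field $\be_j^\perp$ is divergence free, so
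\[
\int(\mu_j+\delta\chi_j)\,\be_j^\perp\cdot\nabla w_j=-\frac{\gamma_j}2\int_{D_j}w_j^2\,\be_j^\perp\cdot\nabla W_j-\int w_j\,\be_j^\perp\cdot\nabla(\varphi+\delta\chi_j).
\]
The integrals over $D_j$ are $\fn$ by (c). The integral over $D_j^c$ is $\fn$ by (c) and \eqref{tail}.

Adding the four contributions and using Lemma~\ref{lcoer}, we obtain
\[
\tau\de_\tau\mathcal F\le-(c-C\sqrt{\tau_*})\|v\|_*^2+C\delta\eps^2\|v\|_*+|\fn| .
\]
Young's inequality and \eqref{negl} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Since $\mathcal F\to0$ as $\tau\to0$, Lemma~\ref{lenergy} gives $\mathcal F\le C\delta^2\tau^2$ on $(0,\tau_1)$. By Lemma~\ref{lcoer} and \eqref{negl}, it follows that $\|v\|\le C\delta\tau$. For $c_*$ small this improves \eqref{B} by a factor of two, so $\tau_1=\tau_*$. Now \eqref{tail} and \eqref{mom} give \eqref{main}. The other statements were proved in Section~\ref{s34}.
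\end{proof}

\section{The dipole on the diffusive time scale}\label{s5}
\subsection{Energy and impulse}
Let $\bar x=(-x_1,x_2)$. The solution in Theorem~\ref{thdip} is odd in $x_1$. By the maximum principle, $\omega^+=\omega\mathbf 1_{\{x_1>0\}}$ satisfies $0\le\omega^+\le\omega_1$, where $\omega_1$ is the component issued from $(1,0)$. Define
\[
E(f,g)=\frac1{4\pi}\iint\log\frac{|x-\bar x'|}{|x-x'|}\,f(x)g(x')\dd x\dd x',\qquad E(f)=E(f,f).
\]

\begin{lemma}\label{lE}
We have $\int x_1\omega^+=1$. For $\tau\le1$ and any $\zeta=(1,Z)$,
\[
E(\omega^+)\ge E(G_\tau(\cdot-\zeta))-Ce^{-c/\tau}.
\]
\end{lemma}

\begin{proof}
The first statement is the conservation of impulse. The quantity $E(\omega^+)$ is the kinetic energy in the half plane. By Proposition~\ref{pS},
\[
\de_\tau E(\omega^+)=-\int(\omega^+)^2\ge-\int G_\tau^2=-\frac1{8\pi\tau}.
\]
So $E(\omega^+)+\frac1{4\pi}\log\eps$ is nondecreasing. By Proposition~\ref{pG}, its limit at $\tau=0$ is $-\frac12\int G\Psi+\frac1{4\pi}\log2$. On the other hand, $E(G_\tau(\cdot-\zeta))=-\frac12\int G\Psi+\frac1{4\pi}\log\frac2\eps+O(e^{-c/\tau})$.
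\end{proof}

\subsection{A stability inequality}
Let $\vartheta$ be a radial cutoff as before, now with $\ell=1/4$. Given $\zeta=(1,Z)$, put
\[
\xi=(x-\zeta)/\eps,\qquad\Omega=\tau\omega^+,\qquad w=\Omega-G .
\]
Integrals are now taken in $\xi$, and inside $E$ we identify $w$ with the density $\tau^{-1}w$ in $x$. Let $\eta=\min(c_1,1)/4$, with $c_1$ from \eqref{J}. Split $w=w_1+w_2$, where $w_1=w\mathbf 1_{\{G\ge\eps^9,\ |w|\le\eta G\}}$, and set
\[
X^2=\int Aw_1^2,\qquad Y=\Big|\int w\Big|+\int(1+|x_1|)|w_2| .
\]

\begin{proposition}\label{pstat}
There are universal $\eps_0,C>0$ such that the following holds. If $\eps\le\eps_0$, $\|w\|_{L^1}\le\eps^{3/2}$ and $\int\xi_2\vartheta(\eps\xi)w=0$, then
\[
X\le C\eps^2,\qquad Y\le C\eps^4|\log\eps| .
\]
In particular $\|w\|_{L^1}\le C\eps^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: a convex functional.} Let $L=O(\log|\log\eps|)$ be the value of $\Psi$ on the circle $\{G=\eps^{10}\}$. Define a convex nondecreasing function on $[0,\frac1{4\pi}]$ by
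\[
\beta(0)=0,\qquad\beta'(G(\xi))=(L-\Psi(\xi))_+ ,
\]
and let $B=\beta(\Omega)-\beta(G)-\beta'(G)w\ge0$. Proposition~\ref{pS} gives $\int\beta(\Omega)\le\int\beta(G)$, that is,
\begin{equation}\label{cas}
\int\beta'(G)w\le-\int B .
\end{equation}
Where $G>\eps^{10}$ we have $\beta''(G)=A$. Hence $t\beta''(t)\ge c/|\log\eps|$ for $t>\eps^{10}$. We bound $B$ from below in three cases.
\begin{itemize}[leftmargin=*]
\item Where $w=w_1$, we have $B\ge(\frac12-\eta)Aw^2$, because $\de_z\log A\le1$.
\item Where $G\ge\eps^9$ and $|w|>\eta G$, convexity gives $B\ge c|w|/|\log\eps|$.
\item Where $G<\eps^9$, either $|w|\le4\eps^9$, or $B\ge\frac\Omega2\int_{\eps^9}^{2\eps^9}\beta''\ge c|w|/|\log\eps|$.
\end{itemize}
With $\mathsf D=\{r\le\eps^{-1/2}\}$, we conclude that
\begin{equation}\label{Blow}
\int B\ge\Big(\frac12-\eta\Big)X^2+\frac c{|\log\eps|}\int_{\mathsf D}|w_2|-C\eps^8 .
\end{equation}

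\emph{Step 2: the linear part of the energy.} We expand $E(\omega^+)$ in Lemma~\ref{lE}, and use \eqref{cas} and $\int x_1w=0$. This gives
\begin{equation}\label{exp}
\int B\le\int\Theta w+E(w)+Ce^{-c/\tau},\qquad\Theta=\Psi\Big(\frac{x-\bar\zeta}\eps\Big)-\frac{x_1}{4\pi}-\max(\Psi(\xi),L).
\end{equation}
The half plane $x_1<0$, where $w=-G$, contributes an exponentially small amount. For $x_1\ge0$ we have $\Theta=\Theta_0+\Theta_1+O(e^{-c/\tau})$, with
\[
\Theta_0=\frac1{2\pi}\log\frac2\eps-\frac1{4\pi}-L\ge1,\qquad\Theta_1=\frac1{2\pi}\log\frac{|x-\bar\zeta|}2-\frac{x_1-1}{4\pi}-(\Psi-L)_+ .
\]
Since $\int w\le0$, we have $\Theta_0\int w\le-|\int w|$. In $\mathsf D$ the linear terms of $\Theta_1$ cancel. So $\Theta_1\le C\eps^2r^2$ in $\mathsf D$, and $|\Theta_1|\le C\eps^2r^2$ where $G\ge\eps^{10}$. Outside $\mathsf D$ we have $|x-\bar\zeta|\le3\eps^{-1/2}|x-\zeta|$, whence
\[
\Theta_1\le\frac1{4\pi}\log\eps+L+C-\frac{x_1}{4\pi}\le-\frac{1+x_1}{4\pi}.
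\]
On the set where $G<\eps^{10}$ and $w<0$ we have $|w|\le G$, so this set contributes $O(\eps^8)$. Altogether,
\[
\int\Theta w\le-\Big|\int w\Big|+C\eps^2X+C\eps\int_{\mathsf D}|w_2|-\frac1{4\pi}\int_{\mathsf D^c}(1+|x_1|)|w_2|+C\eps^8 .
\]
Combining this with \eqref{Blow} and \eqref{exp}, we obtain
\begin{equation}\label{key}
\Big(\frac12-\eta\Big)X^2+\frac{cY}{|\log\eps|}\le E(w)+C\eps^2X+C\eps^8 .
\end{equation}

\emph{Step 3: the quadratic part.} The kernel of $E$ is bounded in modulus by
\[
\frac1{4\pi}\log\Big(1+\frac{2|x_1|}{\min(|x-x'|,|x-\bar x'|)}\Big).
\]
Split the integral in $x'$ according to whether this minimum is below or above $\eps^4$. For $|f|\le1$ we get
\[
|E(f,g)|\le C\big(|\log\eps|\,\|f\|_{L^1}+\eps^5\big)\int(1+|x_1|)|g| .
\]
Thus $|E(w)-E(w_1)|\le C\eps^{3/2}|\log\eps|\,Y$, which is absorbed in the left side of \eqref{key}. Also $|E(w_1)|\le C\eps^3|\log\eps|$. A first use of \eqref{key} therefore gives
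\begin{equation}\label{first}
Y\le C\eps^3|\log\eps|^2 .
\end{equation}
We have $|\int w_1|\le Y$. The identities $\int x_1w=0$ and $\int\xi_2\vartheta(\eps\xi)w=0$ then give $\mathrm m(w_1)\le CY/\eps$. On the support of $w_1\otimes w_1$, $\log|x-\bar x'|=\log2+O(\eps|\xi|+\eps|\xi'|)$. Therefore, by \eqref{J},
\[
E(w_1)\le\frac12X^2-J(w_1)+C|\log\eps|Y^2+C\eps X^2\le\Big(\frac12-c_1+C\eps\Big)X^2+C\eps^{-2}Y^2 .
\]
By \eqref{first}, the last term is also absorbed in the left side of \eqref{key}. We are left with $X^2+Y/|\log\eps|\le C\eps^2X+C\eps^8$, which proves the proposition.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thdip}]
Let $\Xi(x)=x_2\vartheta(x)$, and define $Z(t)$ by
\begin{equation}\label{Z}
\int\Xi\big(x-(1,Z(t))\big)\,\omega(x,t)\dd x=0 .
\end{equation}
This is the centering condition of Proposition~\ref{pstat}. The derivative of the left side with respect to $Z$ is $-1+O(\|w\|_{L^1})$. By Proposition~\ref{pG}, for small $t$ there is a $C^1$ solution $Z=-t/(4\pi)+O(\eps^3)$, for which $\|w\|_{L^1}\le C\eps^2$. The implicit function theorem continues $Z$ as long as $\|w\|_{L^1}\le\eps^{3/2}$. For $\eps\le\eps_0$, with $\eps_0$ small enough, Proposition~\ref{pstat} improves this bound to $C\eps^2\le\frac12\eps^{3/2}$. By continuity, the conclusions of Proposition~\ref{pstat} hold for all $\eps\le\eps_0$. This proves the $L^1$ estimate, with $c_*=\eps_0^2$.

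To estimate the speed, differentiate \eqref{Z} and symmetrize the Biot--Savart kernel. With $\Xi$ centered at $\zeta$,
\[
Z'\int\omega\,\de_2\Xi=\frac1{4\pi}\iint\big(\nabla\Xi(x)-\nabla\Xi(x')\big)\cdot\frac{(x-x')^\perp}{|x-x'|^2}\,\omega(x)\omega(x')\dd x\dd x'+\delta\int\omega\,\Delta\Xi .
\]
The kernel is bounded. Up to an error $O(Y+e^{-c/\tau})$, we may thus replace $\omega$ by the odd extension of $\tau^{-1}(G+w_1)\mathbf 1_{\mathsf D}$. The kernel vanishes when $x$ and $x'$ lie in the same core, and is harmonic in each variable when they lie in different cores. The Gaussians contribute $-\frac1{4\pi}+O(e^{-c/\tau})$, by the mean value property. The terms containing $w_1$ are $O(|\int w_1|+\eps|\int\xi w_1|+\eps^2X)=O(Y+\eps^2X)$. Finally, $\int\omega\,\de_2\Xi-1$ and $\int\omega\,\Delta\Xi$ are $O(Y+e^{-c/\tau})$. Hence $Z'=-\frac1{4\pi}+O(\eps^4|\log\eps|)$.
\end{proof}

\end{document}
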